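\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{defn}[theorem]{Definition}

\DeclareMathOperator{\Var}{Var}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}

\title{Minimum Shannon and R\'enyi entropy of discrete log-concave random variables via removal of the mode}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that, among integer valued log-concave random variables with a given variance, the geometric distribution has the least Shannon entropy, and more generally the least R\'enyi entropy of every order $\alpha\geq 1$. The minimizer is unique up to translation and reflection, and the statement is false for every $\alpha<1$. Previously, the inequality was known for $\alpha=2$ and $\alpha=\infty$. As applications, we obtain the bound $e^{2H(X)}\geq 1+e^2\Var(X)$ with the optimal constant, which answers a question of Aravinda, its sharp R\'enyi versions, and improved discrete entropy power inequalities.
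\end{abstract}

\section{Introduction}
\label{intro}

A random variable $X$ with values in $\Z$ and mass function $p$ is called log-concave if its support is an interval of integers and
$$p(k)^2\geq p(k-1)\,p(k+1)\qquad\text{for all } k\in\Z.$$
This class contains the Bernoulli, binomial, Poisson and geometric laws, and it is closed under independent sums. Its members have exponentially decaying tails, so all of their moments are finite. In this article we determine how small the entropy of such a random variable can be when its variance is prescribed.

For $\alpha\in(0,1)\cup(1,\infty)$, the R\'enyi entropy and the R\'enyi entropy power of order $\alpha$ are
$$H_\alpha(X)=\frac{1}{1-\alpha}\log\sum_{k\in\Z}p(k)^\alpha,\qquad N_\alpha(X)=e^{2H_\alpha(X)}.$$
The limiting cases are the Shannon entropy $H(X)=H_1(X)=-\sum_k p(k)\log p(k)$ and the min-entropy $H_\infty(X)=-\log M(X)$, where $M(X)=\max_k p(k)$. For $x\geq0$, let $G_x$ be a geometric random variable with mean $x$. Its mass function is $g_x(k)=x^k/(1+x)^{k+1}$ for $k\geq 0$, with $G_0=0$. We write
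$$v(x)=\Var(G_x)=x(1+x),\qquad \eta(x)=H(G_x)=(1+x)\log(1+x)-x\log x.$$
Also $\sum_k g_x(k)^\alpha=\big((1+x)^\alpha-x^\alpha\big)^{-1}$, and $H_\alpha(G_x)$ is continuous and strictly increasing in $x$.

On the real line, the problem is well understood for $\alpha\geq 1$. After work on symmetric densities by Madiman, Nayar and Tkocz \cite{MNT} and by Bia{\l}obrzeski and Nayar \cite{BiN}, it was proved by Melbourne, Nayar and Roberto \cite{MNR} that the one-sided exponential law is a minimizer. A multidimensional version for the Shannon entropy is announced in \cite{OAI}.

On the integers, Bobkov, Marsiglietti and Melbourne \cite{BMM} showed that every log-concave $X$ satisfies $N_\infty(X)\geq\frac14+\Var(X)$. They also obtained
\begin{equation}
\label{order2}
N_2(X)\geq 1+4\Var(X),
\end{equation}
by applying their bound for symmetric laws to the difference of two independent copies of $X$. Aravinda \cite{A} improved the first estimate to
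\begin{equation}
\label{aravinda}
N_\infty(X)\geq 1+\Var(X),
\end{equation}
and asked for the best $c$ in the Shannon analog $N_1(X)\geq 1+c\Var(X)$. Jakimiuk, Murawski, Nayar and S{\l}obodianiuk \cite{JMNS} then sharpened \eqref{aravinda} to
\begin{equation}
\label{jmns}
M(X)^2\Var(X)+M(X)\leq 1.
\end{equation}
See \cite{GMPP,MM2,AAM} for further developments. Every geometric law gives equality in \eqref{order2} and in \eqref{jmns}, so these inequalities solve the problem for $\alpha=2$ and $\alpha=\infty$. To our knowledge no other order has been settled, and the best available constant in Aravinda's question is $c=4$, which comes from \eqref{order2}.

Our first main result treats all orders $\alpha\geq1$ and shows that this range is exact.

\begin{theorem}
\label{main}
Let $G$ be a geometric random variable.
\begin{enumerate}[(i)]
\item If $1\leq\alpha\leq\infty$ and $X$ is a discrete log-concave random variable with $\Var(X)=\Var(G)$, then
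\begin{equation}
\label{mainineq}
H_\alpha(X)\geq H_\alpha(G).
\end{equation}
Equality holds if and only if $X$ has the law of $k+G$ or $k-G$ for some $k\in\Z$.
\item If $0<\alpha<1$ and $\Var(G)>0$, then there is a discrete log-concave $X$ with $\Var(X)=\Var(G)$ and $H_\alpha(X)<H_\alpha(G)$.
\end{enumerate}
\end{theorem}

The cases $\alpha=2$ and $\alpha=\infty$ of \eqref{mainineq} are \eqref{order2} and \eqref{jmns}, and our proof does not rely on either. We do not identify the minimizers for $\alpha<1$. Our second result gives the optimal form of \eqref{aravinda} for each order.

\begin{theorem}
\label{linear}
Let $1\leq\alpha\leq\infty$. Every discrete log-concave random variable $X$ satisfies
\begin{equation}
\label{linearineq}
N_\alpha(X)\geq 1+\kappa_\alpha\Var(X),\qquad \kappa_\alpha=\min\Big\{\alpha^{\frac{2}{\alpha-1}},\ \frac{2\alpha}{\alpha-1}\Big\},
\end{equation}
where $\kappa_1=e^2$ and $\kappa_\infty=1$. The constant $\kappa_\alpha$ is the best possible for every $\alpha$.
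\end{theorem}

Thus the answer to Aravinda's question is $c=e^2$. The minimum in \eqref{linearineq} equals $2\alpha/(\alpha-1)$ for $2\leq\alpha\leq3$, and $\alpha^{2/(\alpha-1)}$ otherwise. Applying the case $\alpha=1$ to $\lfloor Y/\varepsilon\rfloor$, where $Y$ has a log-concave density, and letting $\varepsilon\to0$, one recovers the main inequality of \cite{MNR}.

Following \cite{BMM}, set $\Delta_\alpha(X)=N_\alpha(X)-1$. Theorem \ref{linear} yields the following discrete entropy power inequality and its reverse.

\begin{theorem}
\label{EPI}
Let $X_1,\dots,X_n$ be independent discrete log-concave random variables, and let $S_n=X_1+\dots+X_n$. For $1<\alpha<\infty$,
$$\frac{1}{C_\alpha}\sum_{i=1}^n\Delta_\alpha(X_i)\leq\Delta_\alpha(S_n)\leq C_\alpha\sum_{i=1}^n\Delta_\alpha(X_i),\qquad C_\alpha=\frac{4(3\alpha-1)}{\kappa_\alpha(\alpha-1)}.$$
\end{theorem}

The lower bound appears in \cite{A} with $1$ in place of $\kappa_\alpha$. For $\alpha\leq2$, both bounds appear in \cite{BMM} with $4$ in place of $\kappa_\alpha$. Theorem \ref{EPI} improves on these for every finite $\alpha\neq2$, although we do not claim that $C_\alpha$ is optimal.

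The proofs in \cite{A,JMNS} use degrees of freedom to reduce to piecewise geometric sequences, for which the inequality is polynomial. This feature is lost for the Shannon entropy. The proof in \cite{MNR} starts with the decreasing rearrangement, which does not preserve discrete log-concavity: a two-sided geometric sequence becomes $1,q,q,q^2,q^2,\dots$. We argue instead by induction on the size of the support, deleting the largest atom and closing the gap. The induction keeps track of a quantity $\nu(X)$, which plays for a two-sided law the role that the mean plays for a non-increasing one.

The paper is arranged as follows. Section \ref{S2} introduces $\nu(X)$ and describes the effect of removing the mode. Section \ref{S3} proves the three theorems, assuming an inequality that governs one step of the induction. That inequality is established in Section \ref{S4}. Three calculus estimates are left to the appendix.

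\section{Removal of the mode}
\label{S2}

Let $X$ be log-concave, translated so that $0$ is a mode, and let $M=M(X)$. For $k\geq0$, put $a_k=p(k)/M$ and $b_k=p(-k)/M$. Let
$$a=\sum_{k\geq1}a_k,\qquad A=\sum_{k\geq1}ka_k,\qquad A_2=\sum_{k\geq1}k^2a_k,$$
and define $b,B,B_2$ from $(b_k)$ in the same way. Finally, set
$$Z=1+a+b=\frac1M,\qquad m=a+b=\frac{1-M}{M},\qquad R=A+B+ab.$$
In this notation,
\begin{equation}
\label{var}
Z^2\Var(X)=Z(A_2+B_2)-(A-B)^2.
\end{equation}

\begin{defn}
The effective mean of $X$ is
$$\nu(X)=\frac RZ=\E|X|+\frac{\P(X>0)\,\P(X<0)}{M}.$$
\end{defn}

This does not depend on which mode is placed at $0$. Indeed, if $a_1=1$, then moving the origin to $1$ replaces $(a,b,A,B)$ by $(a-1,\,b+1,\,A-a,\,B+b+1)$, and $R$ is unchanged. Hence $\nu$ is invariant under translations and reflections.

We begin with two facts about one tail. They hold equally for $(b_k)$. The upper bounds are known consequences of the comparison of log-concave and geometric laws in the convex order \cite{MM}, and we include short proofs.

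\vskip2mm
\noindent
\textbf{FACT I:} $\frac12a(1+a)\leq A\leq a(1+a)$.
\vskip1mm

Since $a_k\leq1$, we have $a^2\leq\sum_{k,l\geq1}a_{\max(k,l)}=2A-a$. Since $a_0=1$, log-concavity gives $a_{i+j}\leq a_ia_j$. Summing this over $i\geq1$ and $j\geq0$ gives the upper bound.

\vskip2mm
\noindent
\textbf{FACT II:} $A_2\leq A+\dfrac{2A^2}{1+a}$. Equality forces $a_k=q^k$ for some $q\in[0,1)$.
\vskip1mm

Let $t_i=\sum_{k\geq i}a_k$. On the support, $t_{i+1}/a_i=\sum_{j\geq1}a_{i+j}/a_i$ is non-increasing in $i$, and hence so is $t_{i+1}/t_i$. Therefore $t_0t_{i+j}\leq t_it_j$. Summing over $i,j\geq1$ gives $(1+a)(A_2-A)/2\leq A^2$. In case of equality, $t_0t_{i+1}=t_1t_i$ for all $i$, so $(t_i)$ and $(a_i)$ are geometric progressions.

\begin{lemma}
\label{nu}
For every discrete log-concave $X$,
$$\frac m2\leq\nu(X)\leq m\qquad\text{and}\qquad\Var(X)\leq v(\nu(X)).$$
If $\Var(X)=v(\nu(X))$, then $X$ is geometric up to translation and reflection.
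\end{lemma}

\begin{proof}
Note that $mZ=a(1+a)+b(1+b)+2ab$. By Fact I, $\frac12mZ\leq R\leq mZ$, which is the first assertion. By Facts II and I,
$$ZA_2\leq ZA+2A^2+\frac{2bA^2}{1+a}\leq ZA+2A^2+2abA,$$
and similarly for $ZB_2$. Substituting in \eqref{var},
$$Z^2\Var(X)\leq Z(A+B)+(A+B)^2+2ab(A+B)=ZR+R^2-Zab-a^2b^2.$$
Since $ZR+R^2=Z^2v(\nu(X))$, the variance bound follows. Equality requires $ab=0$, say $b=0$, together with equality in Fact II.
\end{proof}

In particular $\Var(X)\leq v(m)$, which is inequality \eqref{jmns}.

Suppose now that $X$ is not constant. Let $X'$ be the random variable with mass function
$$p'(k)=\frac{p(k)}{1-M}\quad(k<0),\qquad p'(k)=\frac{p(k+1)}{1-M}\quad(k\geq0).$$
We say that $X'$ is obtained from $X$ by \emph{removing the mode}. Up to translation, its law does not depend on the choice of the mode.

\begin{lemma}
\label{removal}
The random variable $X'$ is log-concave, and
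\begin{align}
\nu(X)&\leq(1-M)\big(1+\nu(X')\big),\label{nurec}\\
\Var(X)&\leq(1-M)\Var(X')+\frac{\nu(X)^2}{m}.\label{varrec}
\end{align}
\end{lemma}

\begin{proof}
The function $p'$ is proportional to the sequence $\dots,b_2,b_1,a_1,a_2,\dots$. If $a_1b_1=0$, this is a tail of $p$, so it is log-concave. Otherwise it is log-concave because
$$b_1/b_2\geq1/b_1\geq a_1/b_1\geq a_1\geq a_2/a_1,$$
where $b_1/b_2=\infty$ if $b_2=0$.

To prove \eqref{nurec}, we may assume by reflection that $a_1\geq b_1$. Then $0<a_1\leq 1$ and $0$ is a mode of $X'$. The definition of $\nu$ gives
$$m\,\nu(X')=(A-a)+B+\frac{(a-a_1)b}{a_1}\geq A-a+B+ab-b=R-m.$$
Dividing by $Z$ and using $m/Z=1-M$, we get \eqref{nurec}.

For \eqref{varrec}, we use the formula $\Var(X)=\sum_{i<j}p(i)p(j)(j-i)^2$. In passing to $X'$, the pairs containing $0$ disappear, and the distance between the atoms $a_k$ and $b_l$ drops from $k+l$ to $k+l-1$. Therefore
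$$m^2\Var(X')=Z^2\Var(X)-(A_2+B_2)-K,$$
where
$$K=\sum_{k,l\geq1}(2k+2l-1)a_kb_l=2Ab+2aB-ab.$$
Eliminating $A_2+B_2$ by means of \eqref{var} and dividing by $mZ$, we obtain
$$\Var(X)=(1-M)\Var(X')+\frac{(A-B)^2+ZK}{mZ^2}.$$
Finally, expanding both sides shows that
$$R^2-(A-B)^2-ZK=\big(2A-a(1+a)\big)\big(2B-b(1+b)\big),$$
and the right-hand side is non-negative by Fact I.
\end{proof}

\section{Entropy-variance \& R\'enyi entropy inequalities}
\label{S3}

The idea is to attach to $X$ a single geometric random variable $G_{\rho(X)}$, and to prove two things about it. Its R\'enyi entropies of order $\alpha\geq1$ are at most those of $X$, and its variance is at least that of $X$.

Write $h(M)=-M\log M-(1-M)\log(1-M)$. With $m=(1-M)/M$ as before,
\begin{equation}
\label{hM}
h(M)=M\eta(m)=\log(1+m)-(1-M)\log m.
\end{equation}

\begin{defn}
For a finitely supported log-concave $X$, define $\rho(X)\geq0$ recursively. If $X$ is constant, then $\rho(X)=0$. Otherwise,
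\begin{equation}
\label{rho}
\eta(\rho(X))=h(M)+(1-M)\eta(\sigma),\qquad\text{where }\ \sigma=\min\{\rho(X'),m\}.
\end{equation}
\end{defn}

This is the chain rule $H(X)=h(M)+(1-M)H(X')$, with the last entropy capped at $\eta(m)$. The cap is what allows us to pass from order $1$ to higher orders. We will need the following lemma, an instance of the classical two-crossing argument \cite{KN,BaN} applied to distribution functions, in the spirit of \cite{NP}.

\begin{lemma}
\label{crossing}
Let $f$ and $g$ be non-increasing mass functions on $\{0,1,2,\dots\}$ with the same finite Shannon entropy. If $I=\{k:f(k)>g(k)\}$ is an interval of integers (possibly empty or unbounded), then $\sum_kf(k)^\alpha\leq\sum_kg(k)^\alpha$ for all $\alpha>1$.
\end{lemma}

\begin{proof}
For $t>0$, let $D(t)=\#\{k:g(k)>t\}-\#\{k:f(k)>t\}$. By Fubini's theorem and the hypotheses,
$$\int_0^\infty D(t)\,dt=\int_0^\infty D(t)\log t\,dt=0,\qquad\alpha\int_0^\infty D(t)\,t^{\alpha-1}dt=\sum_kg(k)^\alpha-\sum_kf(k)^\alpha.$$
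We claim that $D$ cannot take the signs $-,+,-$ at points $t_1<t_2<t_3$. If it did, there would be indices $k_1,k_2,k_3$ with
$$g(k_1)\leq t_1<f(k_1),\qquad f(k_2)\leq t_2<g(k_2),\qquad g(k_3)\leq t_3<f(k_3).$$
Monotonicity then gives $k_3<k_2<k_1$. This is impossible, because $k_1,k_3\in I$ and $k_2\notin I$.

If $D\geq0$, there is nothing to prove. Otherwise, let $r$ and $s$ be the infimum and the supremum of $\{D<0\}$. Since $D$ is a right-continuous step function, $r<s$. By the claim, $D\leq0$ on $(r,s)$ and $D\geq0$ outside $[r,s]$. We have $r>0$, since $r=0$ would give $\int D(t)\log(t/s)\,dt>0$.

Choose $\lambda$ and $\mu$ so that $t^{\alpha-1}-\lambda-\mu\log t$ vanishes at $r$ and $s$. This expression is a convex function of $\log t$, so its product with $D(t)$ is non-negative. Integrating the product completes the proof.
\end{proof}

\begin{proposition}
\label{renyi}
If $X$ is log-concave and finitely supported, then $H_\alpha(X)\geq H_\alpha(G_{\rho(X)})$ for all $1\leq\alpha\leq\infty$.
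\end{proposition}

\begin{proof}
By continuity in $\alpha$, we may assume that $1<\alpha<\infty$. Write $\rho=\rho(X)$. We prove, by induction on the size of the support, that
\begin{equation}
\label{hyp}
\eta(\rho)\geq-\log M\qquad\text{and}\qquad\sum_kp(k)^\alpha\leq\sum_kg_\rho(k)^\alpha.
\end{equation}
Both are trivial for constant $X$. Suppose that $X$ is not constant and that both hold for $X'$.

\vskip2mm
\noindent
\textbf{STEP I:} Bounds on $\rho$.
\vskip1mm

By \eqref{hM} and \eqref{rho}, $\eta(\rho)=M\eta(m)+(1-M)\eta(\sigma)$. Hence $\sigma\leq\rho\leq m$ and $\rho>0$. Since $M(X')\leq1/m$, the induction hypothesis gives $\eta(\rho(X'))\geq\log m$. Also $\eta(m)\geq\log m$, and so $\eta(\sigma)\geq\log m$. Using \eqref{hM} again,
$$\eta(\rho)=\log(1+m)+(1-M)\big(\eta(\sigma)-\log m\big).$$
It follows that $\eta(\rho)\geq\log(1+m)=-\log M$, which is the first part of \eqref{hyp}. It also follows that
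$$\eta(\rho)\leq\log(1+m)+\eta(\sigma)-\log m=\eta(\sigma)-\log(1-M).$$
The function $\eta(x)-\log(1+x)=x\log(1+1/x)$ is increasing, so
$$\log(1+\rho)-\log(1+\sigma)\leq\eta(\rho)-\eta(\sigma)\leq-\log(1-M).$$
Together with $\rho\leq m$, this shows that
\begin{equation}
\label{tops}
M\leq\frac1{1+\rho}\qquad\text{and}\qquad\frac{1-M}{1+\sigma}\leq\frac1{1+\rho}.
\end{equation}

\noindent
\textbf{STEP II:} Comparison with $g_\rho$.
\vskip1mm

Let $w_k=(1-M)g_\sigma(k)$. Let $f$ be the non-increasing rearrangement of the probability sequence $M,w_0,w_1,\dots$, that is,
$$f(0)=\max\{M,w_0\},\qquad f(k)=\max\big\{w_k,\min\{M,w_{k-1}\}\big\}\quad(k\geq1).$$
By the induction hypothesis and the inequality $\sigma\leq\rho(X')$,
$$\sum_kp(k)^\alpha=M^\alpha+(1-M)^\alpha\sum_kp'(k)^\alpha\leq\sum_kf(k)^\alpha.$$
By \eqref{rho}, $f$ and $g_\rho$ have the same Shannon entropy.

By \eqref{tops} and $\sigma\leq\rho$, we have $f(0)\leq g_\rho(0)$ and $w_k\leq g_\rho(k)$ for all $k$. Thus $f(k)>g_\rho(k)$ exactly when $k\geq1$, $M>g_\rho(k)$ and $w_{k-1}>g_\rho(k)$. The condition $M>g_\rho(k)$ holds on a final segment of the positive integers. The condition $w_{k-1}>g_\rho(k)$ holds on an initial segment, because $w_{k-1}/g_\rho(k)$ is non-increasing. So $\{k:f(k)>g_\rho(k)\}$ is an interval, and Lemma \ref{crossing} gives the second part of \eqref{hyp}.
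\end{proof}

We now turn to the lower bound on $\rho(X)$. For $x\geq0$ and $0\leq W\leq v(x)$, define
$$c(x)=\frac{3}{1+6v(x)},\qquad\Psi(x,W)=\eta(x)-c(x)\big(v(x)-W\big).$$
The next lemma collects the calculus that we need. It is proved in the appendix.

\begin{lemma}
\label{calculus}\
\begin{enumerate}[(a)]
\item $\log(1+1/x)>(1+2x)\,c(x)$ for all $x>0$.
\item $(t\coth t)'''<0$ for all $t>0$.
\item $\displaystyle\int_0^1\frac{t(1-t)}{z+t(2+t)}\,dt<\frac1{40}+\frac7{3(18z+11)}$ for all $z\geq0$.
\end{enumerate}
\end{lemma}

Since $c$ is decreasing, part (a) gives
$$\partial_x\Psi(x,W)=\log(1+1/x)-(1+2x)c(x)-c'(x)\big(v(x)-W\big)>0.$$
Thus \emph{$\Psi$ is strictly increasing in each variable on its domain}, and $\Psi(x,v(x))=\eta(x)$. The following one-step inequality is proved in Section \ref{S4}.

\begin{lemma}
\label{step}
Let $0<M<1$ and $y\geq0$ satisfy $\frac12\leq M(1+y)\leq1$, and let $\frac13v(y)\leq U\leq v(y)$. Put
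$$x=(1-M)(1+y),\qquad W=(1-M)U+\frac{M}{1-M}\,x^2.$$
Then $\frac13v(x)\leq W\leq v(x)$ and
\begin{equation}
\label{stepineq}
h(M)+(1-M)\Psi(y,U)\geq\Psi(x,W).
\end{equation}
\end{lemma}

\begin{proposition}
\label{lower}
If $X$ is log-concave and finitely supported, then $\eta(\rho(X))\geq\Psi(\nu(X),\Var(X))$.
\end{proposition}

\begin{proof}
The right-hand side is defined, by Lemma \ref{nu}. Since $\Psi$ is increasing in each variable, it is enough to find $x$ and $W$ with
\begin{equation}
\label{state}
x\geq\nu(X),\qquad W\geq\Var(X),\qquad\tfrac13v(x)\leq W\leq v(x),\qquad\eta(\rho(X))\geq\Psi(x,W).
\end{equation}
We again use induction on the size of the support. For constant $X$, take $x=W=0$. Otherwise, let $(x',W')$ satisfy \eqref{state} for $X'$, and set
$$y=\min\{x',m\},\qquad U=\min\{W',v(y)\}.$$
Then $\frac13v(y)\leq U\leq v(y)$. Moreover,
$$\eta(\rho(X'))\geq\Psi(x',W')\geq\Psi(x',U)\geq\Psi(y,U)\qquad\text{and}\qquad\eta(m)\geq\eta(y)\geq\Psi(y,U).$$
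Hence $\eta(\sigma)\geq\Psi(y,U)$, with $\sigma$ as in \eqref{rho}. Define
$$x=(1-M)(1+y),\qquad W=(1-M)U+\frac{x^2}{m}.$$

First, $x\geq\nu(X)$. If $y=x'$, this follows from \eqref{nurec}. If $y=m$, then $x=m$, and it follows from Lemma \ref{nu}.

Next, $W\geq\Var(X)$. If $U=W'$, this follows from \eqref{varrec}. If $U<W'$, then $y=m$ and $U=v(m)$. In that case $W=m^2+m=v(m)$, and Lemma \ref{nu} applies.

Finally, $M(1+y)\leq1$ because $y\leq m$, and $M(1+y)=x/m\geq\nu(X)/m\geq\frac12$ by Lemma \ref{nu}. We may therefore apply Lemma \ref{step}. It gives $\frac13v(x)\leq W\leq v(x)$ and
$$\eta(\rho(X))\geq h(M)+(1-M)\Psi(y,U)\geq\Psi(x,W).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) Let $\xi=\E G$, so that $v(\xi)=\Var(X)$. By Lemma \ref{nu}, $\nu(X)\geq\xi$. Hence
\begin{equation}
\label{last}
\Psi(\nu(X),\Var(X))\geq\Psi(\xi,v(\xi))=\eta(\xi),
\end{equation}
with strict inequality unless $\nu(X)=\xi$. Define $\tau(X)\geq\xi$ by $\eta(\tau(X))=\Psi(\nu(X),\Var(X))$. We claim that
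\begin{equation}
\label{refined}
H_\alpha(X)\geq H_\alpha(G_{\tau(X)}),\qquad1\leq\alpha\leq\infty.
\end{equation}
For finitely supported $X$, this follows from Propositions \ref{renyi} and \ref{lower}. In general, place a mode at $0$ and let $X^{(n)}$ be $X$ conditioned on $\{|X|\leq n\}$. This random variable is log-concave with a mode at $0$. Since $p$ decays exponentially, $\Var(X^{(n)})$, $\nu(X^{(n)})$ and $H_\alpha(X^{(n)})$ converge to the corresponding quantities for $X$. Hence $\tau(X^{(n)})\to\tau(X)$, and \eqref{refined} passes to the limit.

Since $\tau(X)\geq\xi$, inequality \eqref{mainineq} follows. If it is an equality, then $\tau(X)=\xi$, so \eqref{last} is an equality and $\Var(X)=v(\nu(X))$. By Lemma \ref{nu}, $X$ is geometric up to translation and reflection, and its parameter is determined by the variance. The converse is clear.

(ii) For $0<r<1$, let $\Gamma_r$ have mass function $(1-r)r^k$, $k\geq0$, and write
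$$\varphi(r)=\Var(\Gamma_r)=\frac r{(1-r)^2},\qquad\psi(r)=H_\alpha(\Gamma_r)=\frac1{1-\alpha}\log\frac{(1-r)^\alpha}{1-r^\alpha}.$$
Let $Y_{n,r}$ be $\Gamma_r$ conditioned on $\{0,\dots,n-1\}$, which is log-concave. The remainder and the quotient of $\Gamma_r$ upon division by $n$ are independent, with the laws of $Y_{n,r}$ and $\Gamma_{r^n}$. Therefore
$$\Var(Y_{n,r})=\varphi(r)-n^2\varphi(r^n),\qquad H_\alpha(Y_{n,r})=\psi(r)-\psi(r^n).$$
Let $G=\Gamma_q$, and fix $q_1\in(q,1)$. For large $n$, the intermediate value theorem provides $r_n\in(q,q_1)$ with $\Var(Y_{n,r_n})=\varphi(q)$. As $\varphi'\geq1$, we have $r_n-q\leq n^2\varphi(r_n^n)=O(n^2r_n^n)$. The function $\psi$ is Lipschitz on $[q,q_1]$, and $\psi(t)\sim t^\alpha/(1-\alpha)$ as $t\to0$. Hence
$$H_\alpha(Y_{n,r_n})-H_\alpha(G)=O(n^2r_n^n)-(1+o(1))\frac{r_n^{\alpha n}}{1-\alpha}.$$
This is negative for large $n$, since $n^2q_1^{(1-\alpha)n}\to0$.
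\end{proof}

\begin{proof}[Proof of Theorem \ref{linear}]
By Theorem \ref{main}, the best constant in \eqref{linearineq} is the infimum of $(N_\alpha(G_x)-1)/v(x)$ over $x>0$. Assume first that $1<\alpha<\infty$. Define $F$ on $[0,\infty)$ by
$$F(v(x))=N_\alpha(G_x)=\big((1+x)^\alpha-x^\alpha\big)^{\frac2{\alpha-1}},$$
so that $F(0)=1$. Put $e^{2s}=1+1/x$. Then $(1+x)^r-x^r=2v(x)^{r/2}\sinh(rs)$ for every $r$, and
\begin{align*}
F'(v(x))&=\frac{2\alpha}{\alpha-1}\big((1+x)^\alpha-x^\alpha\big)^{\frac{3-\alpha}{\alpha-1}}\,\frac{(1+x)^{\alpha-1}-x^{\alpha-1}}{(1+x)^2-x^2}\\
&=\frac{2\alpha}{\alpha-1}\left(\frac{\sinh(\alpha s)}{\sinh s}\right)^{\frac{3-\alpha}{\alpha-1}}\frac{\sinh((\alpha-1)s)}{\sinh(2s)}.
\end{align*}
This tends to $\alpha^{2/(\alpha-1)}$ as $x\to\infty$, and to $2\alpha/(\alpha-1)$ as $x\to0$. The quotient $(F(v(x))-1)/v(x)$ has the same two limits. It therefore suffices to show that $F'$ is monotone.

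With $\ell(r)=rs\coth(rs)$, we have
$$s\,\frac{d}{ds}\log F'=\frac{3-\alpha}{\alpha-1}\big(\ell(\alpha)-\ell(1)\big)+\ell(\alpha-1)-\ell(2).$$
The right-hand side is zero if $\alpha\in\{2,3\}$. For other $\alpha$, regard it as a linear functional of $\ell$. It involves four distinct positive nodes, it vanishes on $1,r,r^2$, and it takes the value $(3-\alpha)(\alpha-2)$ on $r^3$. So it equals $(3-\alpha)(\alpha-2)$ times the third divided difference of $\ell$ at these nodes. That divided difference is negative for every $s>0$, by Lemma \ref{calculus}(b). Hence $F'$ is monotone.

Letting $\alpha\to1$ and $\alpha\to\infty$ gives \eqref{linearineq} at the endpoints. The constants there are optimal because $N_1(G_x)\sim e^2x^2$ and $N_\infty(G_x)\sim x^2$ as $x\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{EPI}]
We follow \cite{BMM,A}. By \cite[Proposition 3.3]{BMM}, every integer valued $Y$ with finite variance satisfies $\Delta_\alpha(Y)\leq\frac{4(3\alpha-1)}{\alpha-1}\Var(Y)$ for $\alpha>1$. Combined with Theorem \ref{linear}, this gives
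$$\kappa_\alpha\Var(Y)\leq\Delta_\alpha(Y)\leq C_\alpha\kappa_\alpha\Var(Y)$$
for log-concave $Y$. Apply these bounds to $S_n$ and to each $X_i$, and use $\Var(S_n)=\sum_i\Var(X_i)$.
\end{proof}

\section{Proof of the one-step inequality}
\label{S4}

It remains to prove Lemma \ref{step}. Let $d=x-y=1-M(1+y)$. Then
$$0\leq d\leq\frac12,\qquad M=\frac{1-d}{1+y},\qquad1-M=\frac x{1+y}.$$
Put $\delta=v(y)-U$, so that $0\leq\delta\leq\frac23v(y)$. Since $(1-M)v(y)=xy$ and $\frac M{1-M}x^2=x(1-d)$,
\begin{equation}
\label{deficit}
v(x)-W=(1-M)\delta+2xd.
\end{equation}
This quantity is non-negative, and it is at most $\frac23x(y+3d)\leq\frac23v(x)$. This proves the bounds on $W$.

\vskip2mm
\noindent
\textbf{STEP I:} Reduction of \eqref{stepineq} to an inequality in $y$ and $d$.
\vskip1mm

Substitute \eqref{deficit} into \eqref{stepineq} and multiply by $1+y$. The inequality becomes
$$E+x\big(c(y)-c(x)\big)\delta\leq2x(1+y)\,d\,c(x),$$
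where
\begin{align*}
E&=(1+y)\big(\eta(x)-h(M)\big)-x\,\eta(y)\\
&=(1+x)(1+y)\log\frac{1+x}{1+y}-xy\log\frac xy+(1-d)\log(1-d).
\end{align*}
Here $xy\log(x/y)=0$ if $y=0$. Both sides of the inequality vanish when $d=0$, so assume $d>0$. We have
$$c(y)-c(x)=2c(x)c(y)\,d\,(1+x+y)>0,$$
so the worst case is $\delta=\frac23y(1+y)$. After substituting this value, what we need is
\begin{equation}
\label{twovar}
E\leq2x(1+y)\,d\,c(x)\,\frac{1+4y+2y^2-2yd}{1+6v(y)}.
\end{equation}

To rewrite $E$, integrate the identity
$$\frac{(s-y)(x-s)}{s(1+s)}=-1-\frac{xy}s+\frac{(1+x)(1+y)}{1+s}$$
over $y<s<x$, and put $s=y+td$. This gives
\begin{equation}
\label{Eint}
E=d^3\int_0^1\frac{t(1-t)}{v(y+td)}\,dt+d+(1-d)\log(1-d).
\end{equation}

\noindent
\textbf{STEP II:} It is enough to prove \eqref{twovar} for $d=\frac12$.
\vskip1mm

Fix $y$, recall that $x=y+d$, and multiply \eqref{twovar} by $(1+x)/d^2$. By \eqref{Eint}, the left-hand side becomes
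$$\int_0^1(1-t)\cdot\frac{td}{y+td}\cdot\frac{1+y+d}{1+y+td}\,dt+(1+y+d)\sum_{k\geq0}\frac{d^k}{(k+1)(k+2)}.$$
Every factor here is non-negative and non-decreasing in $d$. The right-hand side becomes
$$2(1+y)\cdot\Big(1+\frac yd\Big)\cdot\frac3{6x+\frac1{1+x}}\cdot\frac{1+4y+2y^2-2yd}{1+6v(y)}.$$
Every factor here is positive and non-increasing in $d\in(0,\frac12]$. This proves the reduction.

\vskip2mm
\noindent
\textbf{STEP III:} The case $d=\frac12$.
\vskip1mm

Let $n=2y+1\geq1$, which need not be an integer, and let $z=n^2-1$. Then $x=n/2$, and
$$4v(y+t/2)=z+2nt+t^2\geq z+t(2+t).$$
By \eqref{Eint} and Lemma \ref{calculus}(c),
\begin{equation}
\label{left}
2E\leq1-\log2+\int_0^1\frac{t(1-t)}{z+t(2+t)}\,dt<\frac13+\frac7{3(18z+11)},
\end{equation}
where we used $1-\log2+\frac1{40}<0.332$. For the other side of \eqref{twovar}, note that
$$2x(1+y)=1+3y+2y^2=\frac{n(n+1)}2,\qquad1+6v(y)=\frac{3n^2-1}2,\qquad c(x)=\frac6{3(n+1)^2-1}.$$
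Put $u=n^{-2}\leq1$, so that $(n+1)^{-2}\geq u/4$. Twice the right-hand side of \eqref{twovar} is then
$$\frac3{\big(3-n^{-2}\big)\big(3-(n+1)^{-2}\big)}\geq\frac3{(3-u)(3-\frac u4)}\geq\frac3{9-\frac72u}=\frac13+\frac7{3(18z+11)}.$$
Comparing with \eqref{left} proves \eqref{twovar}, and with it Lemma \ref{step}. \qed

\appendix
\section*{Appendix: Some elementary estimates}

\begin{proof}[Proof of Lemma \ref{calculus}]\
\begin{enumerate}[(a)]
\item Write $v=v(x)$, and note that $(1+2x)^2=1+4v$. The function $\log(1+1/x)-(1+2x)c(x)$ tends to $0$ as $x\to\infty$, and its derivative is
$$-\frac1v+\frac{12+36v}{(1+6v)^2}=-\frac1{v(1+6v)^2}<0.$$
Hence it is positive.

\item Direct differentiation gives
$$(t\coth t)'''=\frac{3\sinh(2t)-2t\,(2+\cosh(2t))}{\sinh^4t}.$$
The numerator equals $\sum_{k\geq2}\frac{2-2k}{(2k+1)!}(2t)^{2k+1}$, which is negative.

\item Let $\omega(t)=\frac{1-t}{2+t}$ and $\theta(t)=t(2+t)$. Then
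$$J:=\int_0^1\omega\,dt=3\log\frac32-1<\frac29,\qquad\int_0^1\omega\theta\,dt=\frac16.$$
The map $\theta\mapsto\theta/(z+\theta)$ is concave on $(0,\infty)$. Jensen's inequality for the probability density $\omega/J$ gives
$$\int_0^1\frac{t(1-t)}{z+t(2+t)}\,dt=\int_0^1\omega\,\frac\theta{z+\theta}\,dt\leq\frac1{6z+1/J}\leq\frac2{3(4z+3)}.$$
Finally,
$$\frac2{3(4z+3)}-\frac7{3(18z+11)}=\frac{8z+1}{216z^2+294z+99}<\frac1{40},$$
because $216z^2-26z+59>0$ for all $z$.\qedhere
\end{enumerate}
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAM} A. Alqasem, H. Aravinda and A. Marsiglietti, \emph{Majorization, entropy and concentration inequalities for discrete $\alpha$-concave random variables}, arXiv:2610.05439.

\bibitem{A} H. Aravinda, \emph{Entropy-variance inequalities for discrete log-concave random variables via degree of freedom}, arXiv:2212.09115.

\bibitem{BaN} F. Barthe and A. Naor, \emph{Hyperplane projections of the unit ball of $\ell_p^n$}, Discrete Comput. Geom. 27 (2002), 215--226.

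\bibitem{BiN} M. Bia{\l}obrzeski and P. Nayar, \emph{R\'enyi entropy and variance comparison for symmetric log-concave random variables}, arXiv:2108.10100.

\bibitem{BMM} S. G. Bobkov, A. Marsiglietti and J. Melbourne, \emph{Concentration functions and entropy bounds for discrete log-concave distributions}, Combin. Probab. Comput. 31 (2022), 54--72; arXiv:2007.11030.

\bibitem{GMPP} T. Gaxiola, J. Melbourne, V. Pigno and E. Pollard, \emph{Anti-concentration inequalities for log-concave variables on the real line}, arXiv:2505.05793.

\bibitem{JMNS} J. Jakimiuk, D. Murawski, P. Nayar and S. S{\l}obodianiuk, \emph{Log-concavity and discrete degrees of freedom}, arXiv:2205.04069.

\bibitem{KN} S. Karlin and A. Novikoff, \emph{Generalized convex inequalities}, Pacific J. Math. 13 (1963), 1251--1279.

\bibitem{MNT} M. Madiman, P. Nayar and T. Tkocz, \emph{Sharp moment-entropy inequalities and capacity bounds for symmetric log-concave distributions}, arXiv:1811.00345.

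\bibitem{MM} A. Marsiglietti and J. Melbourne, \emph{Concentration inequalities for log-concave sequences}, arXiv:2205.08293.

\bibitem{MM2} A. Marsiglietti and J. Melbourne, \emph{A note on the Littlewood-Offord problem for discrete log-concave distributions}, arXiv:2510.25869.

\bibitem{MNR} J. Melbourne, P. Nayar and C. Roberto, \emph{Minimum entropy of a log-concave variable for fixed variance}, arXiv:2309.01840.

\bibitem{NP} F. Nazarov and A. Podkorytov, \emph{Ball, Haagerup, and distribution functions}, in Complex Analysis, Operators, and Related Topics, Birkh\"auser, 2000, 247--267.

\bibitem{OAI} OpenAI, \emph{A sharp entropy bound and the simplex inequality for isotropic constants}, preprint, 2026, \texttt{github.com/openai/math}.

\end{thebibliography}

\end{document}
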